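\documentclass[prb,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{The Lorentz transformations without a group and without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Derivations of the Lorentz transformations that make no use of light assume that space is isotropic and that the transformations are closed under composition. We show that both assumptions can be dispensed with. Suppose that any two inertial observers, in a sufficiently large family, find the same contraction of each other's lengths along the motion and of each other's volumes. Up to the rates of the clocks, the first condition alone yields an invariant quadratic interval. If moving rods really are shortened, the two conditions force the Lorentz transformations, in any number $n\ge2$ of space dimensions. For $n=3$ we find all solutions. Those that are not Lorentz transformations are multiplications by generalized quaternions, so that a group structure emerges in every case. Once periodic boosts are discarded, exactly four kinds of kinematics remain: Lorentz, Galilei, and two anisotropic ones.
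\end{abstract}

\maketitle

\section{Introduction}

Most courses obtain the Lorentz transformations from a postulate about light. Since the work of von Ignatowsky,\cite{igna} it has been known that the principle of relativity can replace this postulate, at the price of leaving the invariant speed undetermined. The argument has been refined many times.\cite{berzi,levy,tan} Its definitive form is due to Gorini,\cite{gorini} with a short proof by Anker and Ziegler\cite{anker} and an extension to ordered fields by Madar\'asz, Stannett, and Sz\'ekely.\cite{mss} A recent variant starts from an interval function.\cite{nicholas} All these works assume a group of transformations and the isotropy of space. Theories that give up one of the two have also been studied, and they contain additional parameters or free functions.\cite{bogo,sonego,bacce}

Pelissetto and Testa\cite{pt} expressed the equivalence of frames in a particularly concrete way: two observers must find the same time dilation and the same length contraction when they examine each other. From these two conditions and closure under composition they derived the Lorentz and Galilei transformations in one space dimension. Isotropy enters their argument through the reduction to that case, in which the transverse coordinates are left unchanged. Mamone Capria\cite{mamone} had earlier related the symmetry of these effects to isotropy, within theories that postulate the invariance of the speed of light.

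The purpose of this paper is to show that reciprocity of the measurements made with rods is enough. We assume no group, no isotropy, no continuous dependence on the velocity, and nothing about the rates of clocks. Reciprocity of length contraction produces the invariant interval (Sec.~\ref{sec:length}). Together with reciprocity of volumes, it singles out the Lorentz transformations whenever rods do contract (Sec.~\ref{sec:volume}). Together with unchanged transverse lengths, it gives the classical alternatives of von Ignatowsky (Sec.~\ref{sec:transverse}). In three dimensions we solve the two reciprocity conditions completely (Sec.~\ref{sec:group}). The Lorentz and Galilei frames delivered by Gorini's theorem satisfy these conditions, but so do others, and we find them all.

\section{Notation for a family of frames}

We consider a family of inertial frames $a,b,\dots$ in $n\ge2$ space dimensions. As in Refs.~\onlinecite{gorini,anker,pt}, we use the principle of inertia to take the transformations to be linear. Spacetime is then a vector space, and a frame is a linear system of coordinates $(t_a,{\bf r}_a)$ on it. Each observer measures distances with the Euclidean norm of ${\bf r}_a$. This describes the observer's rods, and does not make rotations a symmetry of anything.

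Let $u_a$ be the spacetime vector with $t_a=1$ and ${\bf r}_a=0$, and let
\begin{equation}
h_a(\xi)=|{\bf r}_a(\xi)|^2 .
\end{equation}
The quadratic form $h_a$ is nonnegative and vanishes only on the multiples of $u_a$. We choose one frame ${\cal O}$, with coordinates $(t,{\bf r})$, and write all vectors in these coordinates. Thus
\begin{equation}
u_a=\tau_a w_a,\qquad w_a=(1,{\bf v}_a),
\end{equation}
where ${\bf v}_a$ is the velocity of $a$. Two assumptions are made throughout:
\begin{enumerate}
\item[(a)] Each observer sees the others move with finite speed and forward in time: $t_a(u_b)>0$.
\item[(b)] No nonzero polynomial vanishes at all the velocities ${\bf v}_a$.
\end{enumerate}
Assumption (b) holds, for instance, if the velocities include a ball, however small, or only its rational points. It allows us to extend any polynomial identity from the ${\bf v}_a$ to all velocities. It remains true if we discard the frames whose velocities are zeros of a given nonzero polynomial.

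Let $a$ and $b$ be in relative motion, and consider a rod at rest in $b$ and aligned with the motion, so that its history lies in the plane of $u_a$ and $u_b$. The vector $\xi=u_b-t_a(u_b)u_a$ lies in this plane and has $t_a(\xi)=0$. Since $h_a(\xi)=h_a(u_b)$ and $h_b(\xi)=t_a(u_b)^2h_b(u_a)$, the length found by $a$, divided by the rest length, is
\begin{equation}
\ell_{ab}=\frac{1}{t_a(u_b)}\sqrt{\frac{h_a(u_b)}{h_b(u_a)}} .\label{ell}
\end{equation}

Next, let $\Delta_{ab}=1/\Delta_{ba}$ be the absolute value of the determinant of the transformation from $a$ to $b$, and let $D$ be its spatial block, so that ${\bf r}_b=D{\bf r}_a$ when $t_a=0$. Cramer's rule gives $|\det D|=\Delta_{ab}\,t_a(u_b)$. For a body at rest in $b$, the volume found by $a$, divided by the rest volume, is therefore
\begin{equation}
\nu_{ab}=\frac1{|\det D|}=\frac{1}{\Delta_{ab}\,t_a(u_b)} .\label{nu}
\end{equation}

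If neither frame of a pair is privileged, we must have
\begin{enumerate}
\item[(R1)] $\ell_{ab}=\ell_{ba}$,
\item[(R2)] $\nu_{ab}=\nu_{ba}$.
\end{enumerate}
We do not require these factors to depend on the speed alone, or to be the same for different pairs. They involve only rods and simultaneity, and so do not change if some $t_a$ is multiplied by a positive constant. We call such a change a \textit{recalibration} of the clocks of $a$.

\section{Reciprocity of lengths}\label{sec:length}

In this section we assume only (R1). By Eq.~(\ref{ell}) it reads
\begin{equation}
\frac{h_a(u_b)}{t_a(u_b)}=\frac{h_b(u_a)}{t_b(u_a)} ,\label{R1}
\end{equation}
which also holds, trivially, for frames at relative rest. We introduce the polynomials
\begin{equation}
p_a({\bf x})=h_a(1,{\bf x}),\qquad m_a({\bf x})=\tau_a\,t_a(1,{\bf x}).
\end{equation}
The first has degree exactly two and vanishes only at ${\bf v}_a$. The second has degree at most one, is positive at every ${\bf v}_b$, and equals 1 at ${\bf v}_a$. They are coprime, because a nonconstant $m_a$ has zeros different from ${\bf v}_a$. Dividing Eq.~(\ref{R1}) by $\tau_a\tau_b$, we obtain
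\begin{equation}
p_a({\bf v}_b)\,m_b({\bf v}_a)=m_a({\bf v}_b)\,p_b({\bf v}_a).\label{cross}
\end{equation}

So far $p_a$ and $m_a$ may depend on $a$ in any way at all. To control this dependence we adapt a classical idea: a function that is rational in each of two variables is rational in both.\cite{palais} We look for polynomials $P({\bf x},{\bf y})$ and $M({\bf x},{\bf y})$, of degrees at most two and one in ${\bf y}$, such that
\begin{equation}
P({\bf x},{\bf v}_b)\,m_b({\bf x})=M({\bf x},{\bf v}_b)\,p_b({\bf x})\label{system}
\end{equation}
for all $b$. This is a homogeneous linear system for finitely many unknown functions of ${\bf x}$, namely the coefficients of the monomials in ${\bf y}$. At ${\bf x}={\bf v}_a$ it has the nonzero solution $(p_a,m_a)$, by Eq.~(\ref{cross}). Every maximal minor of the system thus vanishes at all the ${\bf v}_a$, and hence identically. There is therefore a nonzero solution in rational functions of ${\bf x}$, and we may clear its denominators. By (b), neither $P$ nor $M$ is zero.

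We now divide $P$ and $M$ by their greatest common divisor $G$. Equation~(\ref{system}) remains valid unless $G(\cdot,{\bf v}_b)$ vanishes identically. We set aside these frames for the moment, and also those for which $M(\cdot,{\bf v}_b)$ vanishes identically. The remaining frames, which we call regular, still satisfy (b).

For two regular frames, Eqs.~(\ref{cross}) and (\ref{system}) give
\begin{equation}
P({\bf x},{\bf y})M({\bf y},{\bf x})=P({\bf y},{\bf x})M({\bf x},{\bf y})
\end{equation}
at ${\bf x}={\bf v}_a$, ${\bf y}={\bf v}_b$, so this is an identity. Since $P$ and $M$ are coprime, $M({\bf x},{\bf y})$ divides $M({\bf y},{\bf x})$. The two have the same total degree, so
\begin{equation}
M({\bf y},{\bf x})=\epsilon M({\bf x},{\bf y}),\quad P({\bf y},{\bf x})=\epsilon P({\bf x},{\bf y}),
\end{equation}
with $\epsilon=\pm1$. In particular, the bounds on the degrees hold in ${\bf x}$ as well. As $p_b$ and $m_b$ are coprime and $p_b$ has degree two, Eq.~(\ref{system}) implies
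\begin{equation}
P(\cdot,{\bf v}_b)=\mu_b\,p_b,\qquad M(\cdot,{\bf v}_b)=\mu_b\,m_b,\label{mu}
\end{equation}
with a constant $\mu_b\ne0$, for every regular $b$. Then $M({\bf v}_b,{\bf v}_b)=\mu_b\neq0$, which shows that $\epsilon=1$.

Now let $a$ be any frame. By Eqs.~(\ref{cross}) and (\ref{mu}), the relation $P({\bf v}_a,{\bf y})m_a({\bf y})=M({\bf v}_a,{\bf y})p_a({\bf y})$ holds at every regular velocity ${\bf y}={\bf v}_b$, and hence identically. Moreover $M({\bf v}_a,{\bf v}_b)=\mu_bm_b({\bf v}_a)\ne0$. Equation~(\ref{mu}) therefore holds, with a nonzero constant, for all frames. We normalize $P$ and $M$ so that $\mu_{\cal O}=1$. Since $m_{\cal O}=1$, we have $\mu_am_a(0)=M(0,{\bf v}_a)=1$, and every $\mu_a$ is positive.

Let $g(\xi,\eta)$ be the symmetric bilinear form, and $R(\xi,\eta)$ the symmetric function quadratic in each argument, that reduce to $M$ and $P$ on vectors with $t=1$. Equation~(\ref{mu}) becomes
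\begin{equation}
g(w_a,\cdot)=\mu_a\tau_a\,t_a,\qquad R(w_a,\cdot)=\mu_a h_a .
\end{equation}
A recalibration leaves $\tau_at_a$ unchanged, and we can use it to set $\tau_a=\mu_a^{-1/2}$. This is the same as making time dilation reciprocal between $a$ and ${\cal O}$, because $t(u_a)=\tau_a$ and $t_a(u_{\cal O})=1/(\mu_a\tau_a)$. Finally, $R(w_a,\eta+sw_a)=R(w_a,\eta)$ for all $s$, $\eta$, and $a$, and by (b) the same is true with any vector in place of $w_a$. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \textit{If {\rm(R1)} holds, the clocks can be recalibrated so that, for all frames,}
\begin{equation}
t_a=g(u_a,\cdot),\qquad h_a=R(u_a,\cdot),\label{gR}
\end{equation}
\textit{where $g$ and $R$ do not depend on the frame, and}
\begin{equation}
R(\xi,\eta+s\xi)=R(\xi,\eta).\label{shear}
\end{equation}
\textit{No recalibration is needed if time dilation is reciprocal.}
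\medskip

From now on the clocks are calibrated in this way. Conversely, Eq.~(\ref{gR}) implies (R1), with $\ell_{ab}=1/g(u_a,u_b)$. It also determines each frame from its velocity, up to an orthogonal change of the spatial axes.

The form $g$ is the invariant interval: it gives the proper time of every observer. Since $g(u_{\cal O},\cdot)=t$, we can write
\begin{equation}
g(\xi,\xi)=t^2-{\bf r}\cdot\kappa{\bf r}
\end{equation}
with a symmetric matrix $\kappa$. This matrix is directly measurable, because
\begin{equation}
\ell_{{\cal O}a}^2=\mu_a=1-{\bf v}_a\cdot\kappa{\bf v}_a .\label{kappa}
\end{equation}

The function $R$ is a quadratic form in $\xi\wedge\eta$, like the numerator of a sectional curvature. Indeed, let $T(\xi,\xi';\eta,\eta')$ be its polarization in both arguments. The combination
\begin{equation}
\tfrac23\left[T(\xi,\xi';\eta,\eta')-T(\xi,\eta';\eta,\xi')\right]\label{polar}
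\end{equation}
is antisymmetric in $(\xi,\eta)$ and in $(\xi',\eta')$. Equation~(\ref{shear}) gives $T(\xi,\xi;\xi,\eta)=0$, and differentiating this in $\xi$ along $\eta$ gives $T(\xi,\eta;\xi,\eta)=-R(\xi,\eta)/2$. Hence (\ref{polar}) equals $R(\xi,\eta)$ when $\xi'=\xi$ and $\eta'=\eta$.

By Eq.~(\ref{shear}), $R$ is determined by the symmetric matrix $H({\bf x})$ defined by
\begin{equation}
{\bf y}\cdot H({\bf x}){\bf y}=R\big((1,{\bf x}),(0,{\bf y})\big).
\end{equation}
We write $H=I+H_1+H_2$, where $H_k$ is homogeneous of degree $k$ in ${\bf x}$. The expression ${\bf y}\cdot H_2({\bf x}){\bf y}=R((0,{\bf x}),(0,{\bf y}))$ is symmetric in ${\bf x}$ and ${\bf y}$. Equation~(\ref{shear}) gives $H_2({\bf x}){\bf x}=0$ and ${\bf x}\cdot H({\bf x}){\bf x}=|{\bf x}|^2$, so that
\begin{equation}
H_2({\bf x}){\bf x}=0,\qquad {\bf x}\cdot H_1({\bf x}){\bf x}=0 .\label{Hprop}
\end{equation}

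\section{Reciprocity of volumes}\label{sec:volume}

We now add (R2). Since $t_a(u_b)=t_b(u_a)$, it says that $\Delta_{ab}=1$. For the transformation from ${\cal O}$ to $a$ we have $D^TD=H({\bf v}_a)/\mu_a$ and $\Delta_{{\cal O}a}=\sqrt{\mu_a}\,|\det D|$. By (b), condition (R2) is therefore equivalent to the identity
\begin{equation}
\det H({\bf x})=(1-{\bf x}\cdot\kappa{\bf x})^{n-1}.\label{det}
\end{equation}

In the rest of this section we suppose that $\kappa$ is positive definite. By Eq.~(\ref{kappa}), this means that rods are shortened for motion in every direction. The set $B$ defined by ${\bf x}\cdot\kappa{\bf x}<1$ is then a solid ellipsoid. We call a vector timelike if $g(\xi,\xi)>0$, and a plane timelike if it contains such a vector. As $H(0)=I$ and the determinant does not vanish in $B$, the matrix $H$ is positive definite throughout $B$. Thus $R(\xi,\eta)>0$ whenever $\xi$ and $\eta$ span a timelike plane.

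We compare $R$ with
\begin{equation}
R_0(\xi,\eta)=g(\xi,\eta)^2-g(\xi,\xi)\,g(\eta,\eta).
\end{equation}
The ratio $K=R/R_0$ depends only on the plane spanned by $\xi$ and $\eta$. The matrix corresponding to $R_0$ is
\begin{equation}
H_0({\bf x})=(1-{\bf x}\cdot\kappa{\bf x})\,\kappa+(\kappa{\bf x})(\kappa{\bf x})^T ,
\end{equation}
and its determinant is $(1-{\bf x}\cdot\kappa{\bf x})^{n-1}\det\kappa$. For ${\bf x}$ in $B$, the eigenvalues $j_1,\dots,j_n$ of $H_0^{-1}H$ are values of $K$ on planes containing $(1,{\bf x})$, and Eq.~(\ref{det}) gives
\begin{equation}
j_1j_2\cdots j_n=1/\det\kappa .\label{product}
\end{equation}
We will bound these eigenvalues from below near a suitable point of the boundary $\partial B$. Equation~(\ref{product}) will then bound them from above.

For ${\bf p}$ in $\partial B$, let $z=(1,{\bf p})$. By continuity, the quadratic form $R(z,\cdot)$ is nonnegative. If $g(z,\xi)\ne0$, the plane of $z$ and $\xi$ is timelike, so $R(z,\xi)>0$. Hence $g(z,\cdot)$ vanishes on the kernel of $R(z,\cdot)$. Choose a point ${\bf p}_0$ of $\partial B$ at which the rank of $R(z,\cdot)$ is largest. In a small neighborhood $U$ of ${\bf p}_0$ in $\partial B$ the rank is constant, and the smallest nonzero eigenvalue stays away from zero. There is thus a constant $C$ such that
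\begin{equation}
R_0(z,\xi)=g(z,\xi)^2\le C\,R(z,\xi)\label{lower}
\end{equation}
for all $\xi$ and all ${\bf p}$ in $U$.

A plane containing $(1,{\bf x})$, with ${\bf x}$ in $B$, meets the hyperplane $t=1$ in a line, which crosses $\partial B$ at two points ${\bf p}$ and ${\bf p}'$. In the norm $\|{\bf x}\|^2={\bf x}\cdot\kappa{\bf x}$, the theorem of intersecting chords gives
\begin{equation}
\|{\bf x}-{\bf p}\|\;\|{\bf x}-{\bf p}'\|=1-\|{\bf x}\|^2 .
\end{equation}
If ${\bf x}$ is close enough to ${\bf p}_0$, one of the two points therefore lies in $U$, whichever plane we choose. By Eq.~(\ref{lower}), every $j_i$ is then at least $1/C$. By Eq.~(\ref{product}), every $j_i$ is at most $C'=C^{n-1}/\det\kappa$, so $R((1,{\bf x}),\xi)\le C'R_0((1,{\bf x}),\xi)$ for all $\xi$. Letting ${\bf x}$ tend to the boundary, we find
\begin{equation}
0\le R(z,\xi)\le C'g(z,\xi)^2\label{upper}
\end{equation}
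for all ${\bf p}$ in a smaller neighborhood $U'$ of ${\bf p}_0$.

The last step is a local version of a known fact of Lorentzian geometry, that bounded timelike sectional curvature is constant.\cite{harris} Equation~(\ref{upper}) implies $R(z,\xi)=k({\bf p})\,g(z,\xi)^2$ for some number $k({\bf p})$. Taking $\xi=(1,{\bf p}')$ with ${\bf p}'\neq{\bf p}$ in $U'$, so that $g(z,\xi)>0$, we see from the symmetry of $R$ that $k$ is constant on $U'$. Now fix ${\bf x}_0$ in $B$, and consider
\begin{equation}
(R-kR_0)\big((1,{\bf x}),(1,{\bf x}_0)\big).
\end{equation}
This polynomial in ${\bf x}$ has degree at most two and vanishes on an open piece of the ellipsoid $\partial B$. It is therefore a constant multiple of $1-{\bf x}\cdot\kappa{\bf x}$. It also vanishes at ${\bf x}={\bf x}_0$, so it is zero. Hence $R=kR_0$, and setting ${\bf x}=0$ in $H=kH_0$ gives $\kappa=I/k$.

Write $k=c^2$. Then $g(\xi,\xi)=t^2-|{\bf r}|^2/c^2$, and both $g$ and $R$ are Lorentz invariant. The boost that takes $u_a$ to $u_{\cal O}$ defines coordinates satisfying Eq.~(\ref{gR}). Up to the choice of axes, these are the coordinates of $a$.

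\medskip\noindent
\textbf{Result 2.} \textit{If {\rm(R1)} and {\rm(R2)} hold and $\kappa$ is positive definite, all frames are related by Lorentz transformations with one and the same speed $c$.}
\medskip

In particular, the conclusion holds if the velocities fill a neighborhood of zero and ${\cal O}$ finds every moving rod shortened along the motion. The isotropy of the invariant speed has been derived along with its existence.

Neither condition can be omitted. For a small ball of velocities, any $R$ that satisfies Eq.~(\ref{shear}) and $H(0)=I$ defines frames obeying (R1). And (R2) survives if we distort each Lorentz frame by its own linear, volume-preserving change of spatial coordinates.

\section{Invariance of transverse lengths}\label{sec:transverse}

Let us return to an arbitrary $\kappa$. In place of (R2), we make the customary assumption that transverse lengths are unchanged: ${\cal O}$ and $a$ agree on the distance between any two lines parallel to their relative motion. For ${\bf v}={\bf v}_a\neq0$ and ${\bf y}\perp{\bf v}$, this means
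\begin{equation}
\min_s\,({\bf y}+s{\bf v})\cdot H({\bf v})({\bf y}+s{\bf v})=\mu_a|{\bf y}|^2 .
\end{equation}
Using Eq.~(\ref{Hprop}), we can rewrite it as
\begin{equation}
{\bf y}\cdot(H_1+H_2){\bf y}-\frac{({\bf v}\cdot H_1{\bf y})^2}{|{\bf v}|^2}
=-({\bf v}\cdot\kappa{\bf v})|{\bf y}|^2 .\label{trans}
\end{equation}
If we multiply by $|{\bf v}|^2$ and substitute ${\bf y}=|{\bf v}|^2{\bf y}'-({\bf v}\cdot{\bf y}'){\bf v}$, with ${\bf y}'$ arbitrary, this becomes a polynomial relation. By (b), Eq.~(\ref{trans}) then holds for all nonzero orthogonal ${\bf v}$ and ${\bf y}$.

The only term that is odd in ${\bf v}$ is ${\bf y}\cdot H_1({\bf v}){\bf y}$, which must therefore vanish for ${\bf v}\perp{\bf y}$. It is linear in ${\bf v}$ and also vanishes at ${\bf v}={\bf y}$, by Eq.~(\ref{Hprop}). Hence $H_1=0$. The symmetry of ${\bf y}\cdot H_2({\bf v}){\bf y}$ now gives ${\bf v}\cdot\kappa{\bf v}={\bf y}\cdot\kappa{\bf y}$ for every orthonormal pair. Thus $\kappa=\sigma I$ for some number $\sigma$, and
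\begin{equation}
H({\bf x})=I-\sigma\left(|{\bf x}|^2I-{\bf x}{\bf x}^T\right).
\end{equation}
If $\sigma\ne0$, then $R=R_0/\sigma$, and the frames are related by isometries of $g$, as in the previous section. If $\sigma=0$, then $t_a=t$ and $h_a=|{\bf r}-{\bf v}_at|^2$.

\medskip\noindent
\textbf{Result 3.} \textit{If {\rm(R1)} holds and transverse lengths are unchanged, the frames are related by Lorentz transformations ($\sigma>0$), by Galilei transformations ($\sigma=0$), or by Euclidean rotations of spacetime ($\sigma<0$).}
\medskip

The argument of Sec.~\ref{sec:length} also applies to $n=1$, where $H=1$ automatically. There (R1) alone gives these three possibilities. For a family satisfying (a) and (b), the conclusion of Ref.~\onlinecite{pt} thus follows without closure under composition, and reciprocity of time dilation serves only to calibrate the clocks.

\section{Group structure}\label{sec:group}

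We finally solve (R1) and (R2) for $n=3$, with no restriction on $\kappa$. In this case Eq.~(\ref{det}) has the same form as the condition for a linear electromagnetic medium to be free of birefringence.\cite{hehl} Favaro and Bergamin\cite{favaro} classified such media with the help of computer algebra. Their solutions have a nondegenerate optical metric, and correspond to $\det\kappa\neq0$ here. We also need the degenerate cases, which include Galilei's, and we give a direct calculation that covers all of them.

For $\xi=(t,{\bf x})$ and $\eta=(s,{\bf y})$, the components of $\xi\wedge\eta$ are ${\bf e}=t{\bf y}-s{\bf x}$ and ${\bf b}={\bf x}\times{\bf y}$. Therefore
\begin{equation}
R=|{\bf e}|^2+2\,{\bf e}\cdot N{\bf b}+{\bf b}\cdot Q{\bf b},
\end{equation}
where $Q$ is symmetric. Since ${\bf e}\cdot{\bf b}=0$, we may add any multiple of the identity to $N$. If $X$ is the matrix of the map ${\bf y}\mapsto{\bf x}\times{\bf y}$, we have $H_1=NX+(NX)^T$ and $H_2=X^TQX$.

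The linear terms of Eq.~(\ref{det}) give ${\rm tr}\,NX=0$ for all ${\bf x}$, so $N$ is symmetric. We choose axes in which $N={\rm diag}(n_1,n_2,n_3)$. In what follows, each formula with indices stands also for its cyclic permutations. With $\alpha_1=n_3-n_2$, we find
\begin{align}
(H_1)_{11}&=0,\qquad (H_1)_{23}=\alpha_1x_1,\\
(H_2)_{11}&=Q_{22}x_3^2+Q_{33}x_2^2-2Q_{23}x_2x_3,\\
(H_2)_{23}&=-Q_{11}x_2x_3-Q_{23}x_1^2\nonumber\\
&\quad+Q_{12}x_1x_3+Q_{13}x_1x_2 .
\end{align}
The cubic terms of Eq.~(\ref{det}) give
\begin{equation}
{\rm tr}\,H_1H_2=\det H_1=2\alpha_1\alpha_2\alpha_3\,x_1x_2x_3 .
\end{equation}
From the coefficients of $x_1^3$, $x_1^2x_2$, and $x_1^2x_3$ we get $\alpha_1Q_{23}=\alpha_1Q_{13}=\alpha_1Q_{12}=0$. If some $\alpha_i$ is nonzero, $Q$ is diagonal. Otherwise $N$ is a multiple of the identity, and we can rotate the axes to diagonalize $Q$. So let $Q={\rm diag}(q_1,q_2,q_3)$.

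On the plane $x_3=0$, using $\alpha_1+\alpha_2+\alpha_3=0$, we obtain
\begin{align}
\det H&=(1+q_3x_1^2+q_3x_2^2)(1+q_2x_1^2+q_1x_2^2)\nonumber\\
&\quad-\alpha_1^2x_1^2-\alpha_2^2x_2^2-q_3\alpha_3^2x_1^2x_2^2 .
\end{align}
We compare this expression, and the two similar ones, with $(1-{\bf x}\cdot\kappa{\bf x})^2$. The quadratic terms show that $\kappa={\rm diag}(\kappa_1,\kappa_2,\kappa_3)$ and give the first of the following equations. The quartic terms then give the other two:
\begin{align}
\alpha_1^2&=q_2+q_3+2\kappa_1,\label{e1}\\
q_2q_3&=\kappa_1^2,\label{e2}\\
q_1\kappa_1&=-\kappa_2\kappa_3 .\label{e3}
\end{align}
By Eq.~(\ref{e2}), no two of the $q_i$ have opposite signs. This leaves two cases:
\begin{enumerate}
\item[(i)] all $q_i\le0$, and at least one is negative;
\item[(ii)] all $q_i\ge0$.
\end{enumerate}

In case (i) we write $q_i=-k_i^2$ with $k_i\ge0$. Then $|\kappa_1|=k_2k_3$, and Eq.~(\ref{e1}) gives $\alpha_1^2\le-(k_2-k_3)^2$. Hence all the $\alpha_i$ vanish, all the $k_i$ have a common value $1/c$, and $\kappa=I/c^2$. We have $R=|{\bf e}|^2-|{\bf b}|^2/c^2=c^2R_0$, which is the Lorentz case.

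In case (ii) there are real numbers $\lambda_i$ such that
\begin{equation}
q_1=\lambda_1^2,\qquad \kappa_1=-\lambda_2\lambda_3 .
\end{equation}
Indeed, if all the $q_i$ are positive, Eqs.~(\ref{e2}) and (\ref{e3}) give $\kappa_1\kappa_2\kappa_3<0$, and we take $\lambda_1=-\kappa_2\kappa_3/\sqrt{-\kappa_1\kappa_2\kappa_3}$. If instead $q_3=0$, say, then $\kappa_1=\kappa_2=0$. We take $\lambda_3=0$ and choose square roots of $q_1$ and $q_2$ whose product is $-\kappa_3$.

Equation~(\ref{e1}) now says that $\alpha_i^2=\delta_i^2$, where $\delta_1=\lambda_3-\lambda_2$. Both triples have zero sum, so $2\alpha_1\alpha_2=\alpha_3^2-\alpha_1^2-\alpha_2^2=2\delta_1\delta_2$. It follows that $\alpha_i=\pm\delta_i$ with a common sign, which we make positive by reversing all the $\lambda_i$ if necessary. After adding a multiple of the identity to $N$, we have $N={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ and
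\begin{equation}
R=|{\bf e}+N{\bf b}|^2,\qquad \kappa=-{\rm adj}\,N,\label{RN}
\end{equation}
where ${\rm adj}\,N$ is the matrix of cofactors. Conversely, Eq.~(\ref{RN}) solves Eq.~(\ref{det}) for every symmetric $N$. In fact $H=(I+NX)^T(I+NX)$, and from ${\rm adj}\,X={\bf x}{\bf x}^T$ we get $\det(I+NX)=1-{\bf x}\cdot\kappa{\bf x}$.

To identify the transformations, we define a product of spacetime vectors by
\begin{equation}
\xi\eta=\big(ts+{\bf x}\cdot\kappa{\bf y},\;t{\bf y}+s{\bf x}-N({\bf x}\times{\bf y})\big),
\end{equation}
and we set $\bar\xi=(t,-{\bf x})$. When all the $\lambda_i$ are positive this is Hamilton's algebra, the first spatial basis vector being $-\sqrt{\lambda_2\lambda_3}\,{\bf i}$, and so on cyclically. Associativity and the rule $g(\xi\eta,\xi\eta)=g(\xi,\xi)g(\eta,\eta)$ are polynomial identities in the $\lambda_i$, so they hold for all values. We thus have an algebra of generalized quaternions, in which
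\begin{equation}
\bar\xi\eta=\big(g(\xi,\eta),\;{\bf e}+N{\bf b}\big).
\end{equation}
Comparison with Eq.~(\ref{gR}) shows that, for a suitable choice of its axes, frame $a$ assigns to $\eta$ the coordinates $\bar u_a\eta$. The transformation from $a$ to $b$ is then multiplication by $\bar u_bu_a$, an element of the group defined by $g(\xi,\xi)=1$.

\medskip\noindent
\textbf{Result 4.} \textit{Let $n=3$, and let {\rm(R1)} and {\rm(R2)} hold. Either all frames are related by Lorentz transformations with a common speed $c$, or there is a symmetric matrix $N$ such that, with suitable axes in each frame, any two frames are related by}
\begin{align}
t'&=\gamma\,(t-{\bf v}\cdot\kappa{\bf r}),\label{final1}\\
{\bf r}'&=\gamma\,\big[{\bf r}-{\bf v}t+N({\bf v}\times{\bf r})\big],\label{final2}
\end{align}
\textit{where $\kappa=-{\rm adj}\,N$ and $\gamma=(1-{\bf v}\cdot\kappa{\bf v})^{-1/2}$. Every symmetric $N$ occurs.}
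\medskip

For the last statement it suffices to take all velocities in a small ball. The Lie bracket of the group is $-2N({\bf x}\times{\bf y})$, which is Milnor's normal form for three-dimensional unimodular Lie algebras.\cite{milnor} Up to their order and a common sign, the $\lambda_i$ give six possibilities:
\begin{center}
\begin{tabular}{ccl}
\hline
signs of $\lambda_i$ & signs of $\kappa_i$ & Lie algebra of\\
\hline
$0,0,0$ & $0,0,0$ & Galilei boosts\\
$+,0,0$ & $0,0,0$ & Heisenberg group\\
$+,-,0$ & $0,0,+$ & $E(1,1)$\\
$+,+,0$ & $0,0,-$ & $E(2)$\\
$+,+,-$ & $+,+,-$ & $SL(2,\mathbb{R})$\\
$+,+,+$ & $-,-,-$ & $SU(2)$\\
\hline
\end{tabular}
\end{center}
If some $\kappa_i$ is negative, the boosts along that axis are periodic, like the rotations rejected on physical grounds in Ref.~\onlinecite{pt}. This removes the last three rows. In the first three, $g(u_a,u_b)\ge1$ for all pairs, so the family can include every velocity with ${\bf v}\cdot\kappa{\bf v}<1$.

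The third row has the limiting speed $(-\lambda_1\lambda_2)^{-1/2}$ along one axis and no limit in the perpendicular directions. The second row has absolute time:
\begin{align}
t'&=t,\qquad r_2'=r_2-v_2t,\qquad r_3'=r_3-v_3t,\nonumber\\
r_1'&=r_1-v_1t+\lambda_1(v_2r_3-v_3r_2).\label{heis}
\end{align}
No stronger reciprocity requirement can exclude this case. A rotation by $\pi$ about a line perpendicular to both ${\bf v}$ and the first axis preserves $N$ and reverses ${\bf v}$. It therefore conjugates the transformation (\ref{heis}) into its inverse, and the two observers obtain identical results in \textit{all} measurements on each other's rods and clocks.

If time dilation is assumed to be reciprocal, as in Ref.~\onlinecite{pt}, Result 4 requires only finitely many frames. It is enough that no nonzero polynomial of degree at most four vanish at all their velocities, which can be achieved with 35 frames. To see this, note that Eq.~(\ref{R1}) then gives $h_a(u_b)=h_b(u_a)$. The vectors $u_a$ span spacetime, and the tensors $u_a\otimes u_a$ span the symmetric tensors. If $\sum_a\beta_au_a=0$, then $\sum_a\beta_at_a(u_b)=t_b(\sum_a\beta_au_a)=0$ for all $b$, so $\sum_a\beta_at_a=0$. Hence $u_a\mapsto t_a$ extends to a linear map, which defines $g$. In the same way, $u_a\otimes u_a\mapsto h_a$ defines $R$. Assumption (b) is then needed only for Eqs.~(\ref{shear}) and (\ref{det}). The first has degree at most four in $\xi$. So has the second in ${\bf x}$, since the terms of degrees five and six in $\det H$ vanish by Eq.~(\ref{Hprop}).

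\section{Conclusions}

The invariant interval follows from a single requirement, that two inertial observers agree on how much each other's rods contract along the motion. If they also agree on volumes, and if the contraction is real in every direction, the transformations are those of Lorentz. Isotropy and the group structure are then consequences. In three dimensions the only other solutions are those of Eqs.~(\ref{final1}) and (\ref{final2}), and the ones without periodic boosts are the Galilei transformations and two anisotropic kinds. We have kept the assumption of linearity, and in more than three dimensions we have not listed the solutions that fall outside Results 2 and 3.

\begin{thebibliography}{99}

\bibitem{igna}
W. von Ignatowsky, ``Einige allgemeine Bemerkungen zum Relativit\"atsprinzip,'' Phys. Z. \textbf{11}, 972--976 (1910).

\bibitem{berzi}
V. Berzi and V. Gorini, ``Reciprocity principle and the Lorentz transformations,'' J. Math. Phys. \textbf{10}, 1518--1524 (1969).

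\bibitem{levy}
J.-M. L\'evy-Leblond, ``One more derivation of the Lorentz transformation,'' Am. J. Phys. \textbf{44}, 271--277 (1976).

\bibitem{tan}
N. Tan, ``A symmetry-first elementary derivation of the Lorentz transformation: Reciprocity via the group structure,'' arXiv:2605.25159.

\bibitem{gorini}
V. Gorini, ``Linear kinematical groups,'' Commun. Math. Phys. \textbf{21}, 150--163 (1971).

\bibitem{anker}
J.-Ph. Anker and F. Ziegler, ``Relativity without light: A new proof of Ignatowski's theorem,'' arXiv:2007.09301.

\bibitem{mss}
J. X. Madar\'asz, M. Stannett, and G. Sz\'ekely, ``Groups of worldview transformations implied by isotropy of space,'' arXiv:2007.14261; see also arXiv:2609.09168.

\bibitem{nicholas}
D. Nicholas, ``Homogeneity, isotropy, and determinism force a quadratic spacetime interval: A derivation of relativity without light,'' arXiv:2606.25993.

\bibitem{bogo}
G. Yu. Bogoslovsky, ``Subgroups of the group of generalized Lorentz transformations and their geometric invariants,'' arXiv:math-ph/0511077.

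\bibitem{sonego}
S. Sonego and M. Pin, ``Foundations of anisotropic relativistic mechanics,'' J. Math. Phys. \textbf{50}, 042902 (2009).

\bibitem{bacce}
V. Baccetti, K. Tate, and M. Visser, ``Inertial frames without the relativity principle,'' arXiv:1112.1466.

\bibitem{pt}
A. Pelissetto and M. Testa, ``Getting the Lorentz transformations without requiring an invariant speed,'' Am. J. Phys. \textbf{83}, 338--340 (2015), arXiv:1504.02423.

\bibitem{mamone}
M. Mamone Capria, ``Spatial directions, anisotropy and special relativity,'' arXiv:1008.3619.

\bibitem{palais}
For results of this kind see R. S. Palais, ``Some analogues of Hartogs' theorem in an algebraic setting,'' Am. J. Math. \textbf{100}, 387--405 (1978).

\bibitem{harris}
S. G. Harris, ``A triangle comparison theorem for Lorentz manifolds,'' Indiana Univ. Math. J. \textbf{31}, 289--308 (1982). See also R. S. Kulkarni, Comment. Math. Helv. \textbf{54}, 173--176 (1979), and M. Dajczer and K. Nomizu, Math. Ann. \textbf{247}, 279--282 (1980).

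\bibitem{hehl}
C. L\"ammerzahl and F. W. Hehl, ``Riemannian light cone from vanishing birefringence in premetric vacuum electrodynamics,'' Phys. Rev. D \textbf{70}, 105022 (2004).

\bibitem{favaro}
A. Favaro and L. Bergamin, ``The non-birefringent limit of all linear, skewonless media and its unique light-cone structure,'' arXiv:1008.2343.

\bibitem{milnor}
J. Milnor, ``Curvatures of left invariant metrics on Lie groups,'' Adv. Math. \textbf{21}, 293--329 (1976).

\end{thebibliography}
\end{document}
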